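\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\def\bR{\mathbb{R}}
\def\bN{\mathbb{N}}
\def\bZ{\mathbb{Z}}
\def\bE{\mathbb{E}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\eps{\varepsilon}
\def\ph{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{The ground state energy of dilute Bose gases in ergodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study bosons with a repulsive interaction of finite range, hard cores included, in a medium that is disordered on the scale of the interaction. The medium is an ergodic coefficient field on $\bR^d$, $d\geq 3$, or an ergodic local limit of finite graphs with integrable Green function. We prove that the ground state energy per particle at low density $\rho$ is asymptotic to $g\rho$, where $g$ is determined by two-body scattering in the medium. In general $g$ is larger than the average of the local scattering energies. We also find the leading term on planar percolation clusters.
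\end{abstract}

\section{Introduction and main results}

We study $N$ bosons in a space $X$ of finite volume $|X|$, with Hamilton operator
\begin{equation}\label{eq:H}
H_N=\sum_{j=1}^N h_j+\sum_{i<j}^N v(x_i,x_j).
\end{equation}
The interaction $v$ takes values in $[0,\infty]$, and $h$ is a Laplacian whose coefficients vary on the same length scale as $v$. We denote by $E_N$ the infimum of the quadratic form of $H_N$ over normalized symmetric wave functions. We fix $R\geq1$ and treat two classes of media.

\begin{itemize}
\item[(C)] \emph{Continuous media.} Let $d\geq3$ and $h=-\nabla\cdot A\nabla$, where $A$ is a measurable, stationary and ergodic random field of real symmetric matrices on $\bR^d$, with $R^{-1}\leq A\leq R$. Let $v(x,y)=V(x-y)$, where $V:\bR^d\to[0,\infty]$ is even, vanishes for $|x|>R$, and has $\int\min(V,1)\geq R^{-1}$. The infinite medium is $\bR^d$ with root $o=0$, and $X$ is the cube $[-L/2,L/2)^d$ with opposite faces identified. The \emph{dilute limit} is $N\to\infty$ and $\rho=N/|X|\to0$, at any relative speed. Statements hold for almost every $A$.

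\item[(G)] \emph{Graphs.} We consider graphs with degrees at most $R$ and edge weights $J\in[R^{-1},R]$, and set $h\ph(x)=\sum_{y\sim x}J(x,y)(\ph(x)-\ph(y))$. The interaction $v$ is symmetric, vanishes at graph distance larger than $R$, and has $\sum_y\min(v(x,y),1)\geq R^{-1}$ for all $x$. We take finite graphs $X=X_n$, with $|X_n|\to\infty$, that converge locally to a random rooted connected graph $(X_\infty,o)$, see \cite{BS,AL}. That is, the ball of any fixed radius around a uniformly chosen vertex, with its values of $J$ and $v$, converges in law. We assume that the limit is ergodic: measurable functions that do not depend on the position of the root are almost surely constant. The \emph{dilute limit} is $n\to\infty$ with $N/|X_n|\to\rho>0$, followed by $\rho\to0$. Convergence refers to both the upper and the lower limit in $n$.
\end{itemize}

On graphs, integrals are sums. We write $\bE$ for the expectation over the infinite medium and $p_t=e^{-th}$. In case (G) we set
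\[ G_\lambda(x)=\int_0^\infty e^{-\lambda t}p_t(x,x)\,dt,\qquad G=G_0 . \]
To define the coupling constant, let $\xi,\xi'$ be independent Markov processes with generator $-h$, started at $x$ and $y$. With the convention $0\cdot\infty=0$, we put
\begin{equation}\label{eq:g}
\kappa_t(x,y)=1-\mathbf{E}_{x,y}\,e^{-\int_0^t v(\xi_s,\xi'_s)ds},\qquad
c_t=\bE\int\kappa_t(o,y)\,dy,\qquad g=\lim_{t\to\infty}\frac{c_t}{2t}.
\end{equation}
We show in Section \ref{sec:two} that the limit exists and is finite. For bounded $v$ it equals $\frac12\bE\int v(o,y)f(o,y)dy$, where $f=1-\kappa_\infty$ solves the zero-energy equation $(h_x+h_y+v)f=0$. For $h=-\Delta$ on $\bR^3$ one has $g=4\pi a$, with $a$ the scattering length of $V$; compare \cite{KL}. In a general medium the center of mass does not separate, and the equation for $f$ does not reduce to a one-body problem.

For $h=-\Delta$ in three dimensions, the formula $E_N/N\simeq4\pi a\rho$ is due to Dyson \cite{D} and to Lieb and Yngvason \cite{LY1}. Its planar analogue, predicted by Schick \cite{Sch}, was proved in \cite{LY2}. Much more is now known about the homogeneous gas. This includes the Lee-Huang-Yang correction \cite{YY,FS} and condensation in the Gross-Pitaevskii regime \cite{LS}; a recent preprint \cite{O} treats condensation in the thermodynamic limit. Traps that vary on scales much larger than $a$ leave the coupling constant unchanged \cite{LSY1}.

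Less is known for other kinetic energies. Mokrza\'nski, Napi\'orkowski and Wojtkiewicz \cite{MNW} recently obtained the leading term on three-dimensional Bravais lattices with a finite on-site repulsion. They expect the formula to hold for more general short-range potentials. Condensation on hyperbolic manifolds with a spectral gap is shown in \cite{LeS}. Work on disorder has focused on random external potentials, see for example \cite{HM,BKPS}. To our knowledge, the leading term of $E_N$ has remained open for kinetic energies with microscopic disorder. Our main result determines it.

\begin{theorem}\label{thm:main}
Assume (C), or assume (G) and $\bE\,G(o)<\infty$. Then $g>0$ and, in the dilute limit,
\begin{equation}\label{eq:main}
\frac{E_N}{\rho N}\to g .
\end{equation}
Moreover, let $\psi_N$ be normalized symmetric wave functions with $\langle\psi_N,H_N\psi_N\rangle/(\rho N)\to g$, and let $\gamma_N$ be their one-particle density matrices, with trace one. Then, for every $\delta>0$,
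\begin{equation}\label{eq:bec}
\tr\big[\gamma_N\mathbf{1}(h>\delta\rho)\big]\to0 .
\end{equation}
\end{theorem}

For the Bose-Hubbard model we can compare $g$ with one-body quantities, and we can also treat graphs of planar type.

\begin{theorem}\label{thm:BH}
Assume (G), with $v(x,y)=U\delta_{x,y}$ and $0<U\leq\infty$.
\begin{itemize}
\item[i)] If $\bE\,G(o)<\infty$, then
\begin{equation}\label{eq:frozen}
g\geq\bE\,\frac1{2/U+G(o)} ,
\end{equation}
with equality if and only if $G(o)$ is almost surely constant.
\item[ii)] Suppose that $\bE\,G_\lambda(o)/\log(1/\lambda)\to b\in(0,\infty)$ and $\operatorname{Var}G_\lambda(o)/\log(1/\lambda)\to0$ as $\lambda\to0$. Then $E_N\log(1/\rho)/(\rho N)\to1/b$ in the dilute limit.
\end{itemize}
\end{theorem}

\begin{cor}\label{cor:perc}
Let $X_n$ be the part in $[-n,n]^d$ of the infinite cluster of supercritical Bernoulli bond percolation on $\bZ^d$. Let $J=1$ and $v(x,y)=U\delta_{x,y}$ with $0<U\leq\infty$. If $d\geq3$, then (\ref{eq:main}) holds almost surely. If $d=2$, then almost surely, in the dilute limit,
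\[ \frac{E_N}{N}=\frac{2\pi\sigma^2\theta\,\rho}{\log(1/\rho)}\,(1+o(1)). \]
Here $\theta$ is the density of the cluster and $\sigma^2$ is the asymptotic variance of the walk $\xi$, per unit time and coordinate.
\end{cor}

{\it Remarks:}
\begin{itemize}
\item[1)] On Bravais lattices, Theorem \ref{thm:main} confirms the expectation of \cite{MNW} for every non-zero repulsive potential of finite range. It also covers ergodic random hopping on $\bZ^d$, $d\geq3$, and every transient vertex-transitive graph that is a local limit of finite graphs. On the latter, the Bose-Hubbard coupling is $g=(2/U+G)^{-1}$.

\item[2)] The number $(2/U+G(x))^{-1}$ is the infimum of $\langle f,hf\rangle+\frac U2|f(x)|^2$ over functions $f$ equal to one outside a finite set. It is the scattering energy of a particle whose partner is frozen at $x$. By Theorem \ref{thm:BH}, averaging these local energies gives too small a constant whenever $G$ is not constant.

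\item[3)] The condition $\bE\,G(o)<\infty$ cannot be replaced by a lower moment. Attach to the sites of $(\bZ/n\bZ)^3$ independent paths of length $l$, with $\mathbb{P}(l\geq j)=j^{-\alpha}$ and $1<\alpha<2$, and take an on-site interaction. At depth $j$ in a path, $G$ equals $j$ plus a constant. Hence $\bE\,G(o)^q<\infty$ for $q<\alpha-1$, and $g>0$ by (\ref{eq:BH1}) below. Placing each particle in its own path of length at least $c\rho^{-1/\alpha}$ gives $E_N/N\leq C\rho^{2/\alpha}$, so (\ref{eq:main}) fails.

\item[4)] In case (C) the gap of $h$ is at least $4\pi^2/(RL^2)$. If $\rho L^2$ stays bounded, (\ref{eq:bec}) therefore gives complete condensation in the constant function. For $d=3$ and $L=N$, this is the Gross-Pitaevskii regime on the unit torus, with kinetic energy $-\nabla\cdot A(Nx)\nabla$ and interaction $N^2V(Nx)$.

\item[5)] We obtain no rate of convergence, and random external potentials are not covered. In the thermodynamic limit, (\ref{eq:bec}) does not imply condensation in a single mode.
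\end{itemize}

The lower bound of \cite{LY1} freezes all particles but one and divides the system into boxes. Here the first step loses the constant, by Remark 2, and a general graph offers no suitable boxes. We use instead an operator inequality, Proposition \ref{prop:low}, which up to explicit errors reads
\[ H_N\gtrsim\sum_{j=1}^N\big(P(h+2w)P\big)_j-M_\lambda(w). \]
Here $P$ projects on the low modes of $h$, the kernel $w\geq0$ can be chosen freely, and $M_\lambda$ is a quadratic form dual to the two-body energy. The inequality needs no information on how the particles are distributed. We choose $w$ close to $\rho vf/2$ and apply the ergodic theorem to the one-body operator $PwP$.

The proof of the inequality combines three known techniques. We replace the low modes by numbers using coherent states, following \cite{LSY2} and, for many modes, \cite{Sei}. We complete the square in the interaction, as in \cite{BFS,NNRT}. We then extract the scattering energy from the high modes by a Bogoliubov transformation whose kernel comes from the scattering equation, as in \cite{ESY,BDS,BBCS}. In our argument this kernel carries only the phase of the low-mode field, so it stays small even where the field is large. The upper bound uses the induction behind the Lov\'asz local lemma \cite{EL}.

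\section{The medium and the two-body problem}\label{sec:two}

Constants $C,c>0$ depend only on $R$ and $d$, unless stated otherwise. We write $\av F=|X|^{-1}\int_XF$ and $v^{(k)}=\min(v,k)$ for $k\geq1$. Each $v^{(k)}$ satisfies our assumptions with the same $R$. We identify kernels with integral operators. By the Schur test, a symmetric kernel satisfies $\|w\|_{\rm op}\leq\sup_x\int|w(x,y)|dy$.

The kernel $p_t$ is symmetric and non-negative, with $\int p_t(x,y)dy=1$. In the infinite medium it is strictly positive. In both the finite and the infinite medium,
\begin{equation}\label{eq:exit}
\mathbf{P}_x\Big(\sup_{s\leq t}\dist(\xi_s,x)\geq r\Big)\leq
\begin{cases} Ce^{-r^2/(Ct)}&\text{in case (C)},\\ (R^2t)^r/r!&\text{in case (G)},\ r\in\bN.\end{cases}
\end{equation}
In case (C), positivity and (\ref{eq:exit}) are standard consequences of Aronson's Gaussian bounds \cite{St}; for the torus, apply them to the periodic extension of $A$. In case (G), the walk jumps at rate at most $R^2$.

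Let $F(x)$ be a bounded function of the medium as seen from $x$. We call $F$ \emph{quasi-local} if it is a uniform limit of functions that depend only on the medium in a fixed ball around $x$, continuously in case (G). By (\ref{eq:exit}), the function $\int\kappa_t(x,y)dy$ is quasi-local, and so is $p_sF$ whenever $F$ is. In case (G), $p_t(x,x)$ and $G_\lambda(x)$, $\lambda>0$, are quasi-local too. For quasi-local $F$,
\begin{equation}\label{eq:av}
\av F\to\bE F(o)\qquad\text{as }|X|\to\infty.
\end{equation}
In case (G) this is the definition of local convergence. In case (C) it is the ergodic theorem, since a boundary layer of fixed width does not contribute. There we use (\ref{eq:av}) only for countably many $F$.

The low-lying spectrum of $h$ will be controlled by
\[ \tau(T)=\frac1{|X|}\int_T^\infty e^{-\rho t}\tr p_t\,dt,\qquad T\geq1 . \]
We denote by $\bar\tau(T)$ its upper limit in the dilute limit.

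\begin{lemma}\label{lm:med}
In both cases (C) and (G), the following hold.
\begin{itemize}
\item[i)] $\sup_x\int\kappa_t(x,y)\,dy\leq C(1+t)$.
\item[ii)] $\iint_{\dist(x,y)\leq R}|\ph(x)-\ph(y)|^2\,dxdy\leq C\langle\ph,h\ph\rangle$.
\item[iii)] If $F$ is quasi-local, then $\bE|(p_sF)(o)-\bE F(o)|\to0$ as $s\to\infty$, $s\in\bN$.
\item[iv)] Under the assumptions of Theorem \ref{thm:main}, $\bar\tau(T)\to0$ as $T\to\infty$. Moreover, for every fixed $z>0$, $\tr\mathbf{1}(h\leq z\rho)=o(N)$ in the dilute limit.
\end{itemize}
\end{lemma}

\begin{proof}
i) By (\ref{eq:exit}), there is $t_0>0$ such that a path moves by less than one during a time $t_0$ with probability at least $3/4$. Applying the strong Markov property when $\xi$ and $\xi'$ first come within distance $R$, we find
\[ \frac{t_0}2\,\kappa_t(x,y)\leq\int_0^{t+t_0}\mathbf{P}_{x,y}\big(\dist(\xi_s,\xi'_s)\leq R+2\big)\,ds . \]
Since $p_s$ is symmetric, the integral over $y$ of the last probability is at most the maximal volume of a ball of radius $R+2$.

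ii) Write $\ph(x)-\ph(y)$ as an integral along a segment, or as a sum along a shortest path, and use the Cauchy-Schwarz inequality.

iii) The infinite medium satisfies the mass transport identity $\bE\int\Theta(o,y)dy=\bE\int\Theta(y,o)dy$ for non-negative covariant $\Theta$. This follows from stationarity in case (C); for (G) see \cite{BS,AL}. Hence $F\mapsto p_1F$ is a non-negative self-adjoint contraction on the square integrable functions of the rooted medium. Its powers converge strongly to the projection on its fixed vectors. A fixed vector satisfies $\bE\int p_1(o,y)|F(y)-F(o)|^2dy=0$. Since $p_1>0$, it does not depend on the root, and it is constant by ergodicity.

iv) In case (C), $h\geq-\Delta/R$ gives $\tr p_t\leq C(1+|X|t^{-d/2})$, so $\tau(T)\leq C/N+CT^{1-d/2}$. In case (G), (\ref{eq:av}) and dominated convergence give $\bar\tau(T)\leq\int_T^\infty\bE\,p_t(o,o)dt$. This proves the first claim. For $\rho\leq1/T$, restricting the integral in $\tau(T)$ to $[1/\rho,2/\rho]$ gives
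\[ \tr\mathbf{1}(h\leq z\rho)\leq e^{2+2z}\rho|X|\,\tau(T). \]
As $T$ is arbitrary, the second claim follows.
\end{proof}

We turn to two particles in finite volume, with $v$ bounded for the moment. Let $K=h\otimes1+1\otimes h$. For $\lambda>0$, the Feynman-Kac formula gives
\[ f_\lambda:=2\lambda(K+v+2\lambda)^{-1}1=1-\int_0^\infty2\lambda e^{-2\lambda t}\kappa_t\,dt . \]
Thus $0\leq f_\lambda\leq1$, and $f_\lambda$ increases with $\lambda$. We set $w_\lambda=vf_\lambda/2$ and $W_\lambda(x)=\int w_\lambda(x,y)dy$. The function $W_\lambda$ is quasi-local. Since $K1=0$, we have the scattering equation
\begin{equation}\label{eq:scat}
(K+2\lambda)(1-f_\lambda)=2w_\lambda .
\end{equation}
Let $c_t^X=|X|^{-1}\iint\kappa_t$. Integrating (\ref{eq:scat}), we obtain
\begin{equation}\label{eq:gl}
g_\lambda^X:=2\lambda^2\int_0^\infty e^{-2\lambda t}c_t^X\,dt=\av W_\lambda .
\end{equation}
The definitions of $c_t^X$ and $g^X_\lambda$ make sense for unbounded $v$ as well. We define $g_\lambda$ in the same way from $c_t$. By (\ref{eq:av}) and Lemma \ref{lm:med} i), we have $c_t^X\to c_t$ and $g^X_\lambda\to g_\lambda$, and $g_\lambda\leq C$ for $\lambda\leq1$. By monotone convergence, $g_\lambda(v^{(k)})$ increases to $g_\lambda(v)$ as $k\to\infty$.

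For bounded $v$ we have $|X|c_t^X=\langle1,(1-e^{-t(K+v)})1\rangle$, so $c_t^X/t$ is non-increasing. This property passes to unbounded $v$ and to $c_t/t$. Hence the limit in (\ref{eq:g}) exists and is finite, and
\begin{equation}\label{eq:abel}
g_\lambda\geq g=\lim_{\lambda'\to0}g_{\lambda'},\qquad g_\lambda\geq\frac{c_t}{2t}\int_0^{2\lambda t}se^{-s}ds\quad\text{for all }t>0 .
\end{equation}

Let $v$ be bounded again. For real symmetric kernels $w$ that vanish where $v$ does, we define
\[ M_\lambda(w)=2\iint_{v>0}\frac{w^2}{v}+2\big\langle w,(K+2\lambda)^{-1}w\big\rangle , \]
with the inner product of $L^2(X\times X)$. By (\ref{eq:scat}), the associated bilinear form satisfies $M_\lambda(w_\lambda,w)=\iint w$. Therefore
\begin{equation}\label{eq:var}
|X|\,g_\lambda^X=M_\lambda(w_\lambda)=\max_w\Big[2\iint w-M_\lambda(w)\Big].
\end{equation}
The next lemma allows us to use a scattering solution at a fixed energy $\nu$ while $\lambda$ tends to zero with $\rho$. Its constants do not depend on $\sup v$.

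\begin{lemma}\label{lm:M}
Let $v$ be bounded, $T\geq1$, $\nu=T^{-2}$ and $\lambda\geq\rho/2$. Then
\begin{equation}\label{eq:M1}
M_\lambda(w_\nu)\leq|X|\big(e^{2/T}g_\nu^X+C\tau(T)\big).
\end{equation}
If $r:X\to[0,1]$ and $w(x,y)=v^{(1)}(x,y)(r(x)+r(y))$, then
\begin{equation}\label{eq:M2}
M_\lambda(w)\leq C|X|\big(T\av r+\tau(T)\big).
\end{equation}
\end{lemma}

\begin{proof}
We write $(K+2\lambda)^{-1}=\int_0^\infty e^{-2\lambda t}e^{-tK}dt$ and split the integral at $T$. Every real symmetric kernel $\zeta$ satisfies
\begin{equation}\label{eq:HS}
\langle\zeta,e^{-tK}\zeta\rangle=\tr(\zeta p_t\zeta p_t)\leq\|\zeta\|_{\rm op}^2\tr p_{2t}.
\end{equation}

For $t\leq T$ we have $e^{-2\lambda t}\leq e^{2/T}e^{-2\nu t}$. These times and the first term of $M_\lambda(w_\nu)$ thus contribute at most $e^{2/T}M_\nu(w_\nu)=e^{2/T}|X|g_\nu^X$. For $t\geq T$ we take $\zeta=1-f_1$, which has $\|\zeta\|_{\rm op}\leq C$ by Lemma \ref{lm:med} i). Since $0\leq w_\nu\leq w_1=(K+2)\zeta/2$ and $e^{-tK}$ has a non-negative kernel,
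\[ \langle w_\nu,e^{-tK}w_\nu\rangle\leq\tfrac14\langle\zeta,(K+2)^2e^{-tK}\zeta\rangle\leq C\langle\zeta,e^{-tK/2}\zeta\rangle\leq C\tr p_t . \]
As $2\lambda\geq\rho$, this proves (\ref{eq:M1}).

For the kernel in (\ref{eq:M2}) we have $\iint w^2/v+\|w\|_2^2\leq C\int r$ and $\|w\|_{\rm op}\leq C$. We bound $\langle w,e^{-tK}w\rangle$ by $\|w\|_2^2$ for $t\leq T$, and by (\ref{eq:HS}) for $t\geq T$.
\end{proof}

For on-site interactions, $g_\lambda$ can be estimated through the Green function.

\begin{lemma}\label{lm:BH}
Assume (G) with $v(x,y)=U\delta_{x,y}$. Let $0<\lambda\leq1$ and $D_\lambda=2/U+G_\lambda$. Then
\begin{equation}\label{eq:BH1}
g_\lambda\geq\bE\,D_\lambda(o)^{-1}+c\,\bE\sum_{y\sim o}\big(D_\lambda(o)^{-1}-D_\lambda(y)^{-1}\big)^2
\end{equation}
and, for every $\Gamma\geq0$,
\begin{equation}\label{eq:BH2}
|1-\Gamma g_\lambda|\leq C\min\Big\{\bE|D_\lambda(o)-\Gamma|,\ \big(g_\lambda\,\bE(D_\lambda(o)-\Gamma)^2\big)^{1/2}\Big\}.
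\end{equation}
\end{lemma}

\begin{proof}
First let $X$ be finite and $U<\infty$. For $w(x,y)=\eta(x)\delta_{x,y}$, the form $M_\lambda(w)$ is given by the matrix
\[ \mathsf{M}(x,y)=\frac2U\,\delta_{x,y}+2\int_0^\infty e^{-2\lambda t}p_t(x,y)^2dt , \]
whose row sums are $D_\lambda(x)$. Thus
\begin{equation}\label{eq:Mdiag}
M_\lambda(w)=\sum_xD_\lambda(x)\eta(x)^2-\frac12\sum_{x,y}\mathsf{M}(x,y)(\eta(x)-\eta(y))^2 .
\end{equation}
For neighbors $x,y$ we have $p_t(x,y)\geq te^{-R^2t}/R$, so $\mathsf{M}(x,y)\geq c$. Taking $\eta=1/D_\lambda$ in (\ref{eq:var}) gives (\ref{eq:BH1}), with $g_\lambda^X$ and averages over $X$.

Taking $\eta=1$ in $M_\lambda(w_\lambda,w)=\iint w$ gives $\av(D_\lambda W_\lambda)=1$. By (\ref{eq:gl}),
\[ 1-\Gamma g^X_\lambda=\av\big((D_\lambda-\Gamma)W_\lambda\big). \]
Equation (\ref{eq:scat}) on the diagonal shows that $0\leq W_\lambda\leq R^2+1$. With the Cauchy-Schwarz inequality, this gives (\ref{eq:BH2}) in finite volume.

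We now let $U\to\infty$ if necessary, and then use (\ref{eq:av}). The function $1/D_\lambda$ is bounded because $G_\lambda\geq(R^2+1)^{-1}$.
\end{proof}

\section{The effective one-body Hamiltonian}\label{sec:eff}

The many-body problem enters only through the next two propositions. They hold in every finite medium and for every $N$, and they are proved in Section \ref{sec:proof}.

\begin{prop}\label{prop:low}
Let $v$ be bounded, $0<\beta\leq\lambda$ and $0<\eps\leq1/4$. Set $\Lambda=\lambda/\eps$ and $P=\mathbf{1}(h\leq\Lambda)$. Let $w\geq0$ be a bounded symmetric kernel that vanishes where $v$ does, with $\sup_x\int w(x,y)dy\leq\beta$. Then
\begin{equation}\label{eq:low}
H_N\geq\sum_{j=1}^N\big(P(h+2w)P\big)_j-(1+6\eps)M_\lambda(w)-\frac{6\beta^2}{\lambda}N-11\lambda\tr P .
\end{equation}
\end{prop}

\begin{prop}\label{prop:up}
Let $v$ be possibly unbounded, and let $t>0$ be such that $\alpha:=Nc_t^X/|X|\leq1/4$. Then
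\begin{equation}\label{eq:up}
E_N\leq\frac1{1-3\alpha}\,\frac{N^2}{|X|}\,\frac{c_t^X}{2t}.
\end{equation}
\end{prop}

Below we write $Q=1-P$ and $\cN_Q=\sum_jQ_j$. Since $v\geq0$, we have $\cN_Q\leq H_N/\Lambda$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
All upper and lower limits, and the symbol $o(1)$, refer to the dilute limit with the other parameters fixed.

\emph{Step 1: positivity and the upper bound.} Choose $T$ with $\bar\tau(T)\leq1$. We apply (\ref{eq:var}) to the interaction $v^{(1)}$, with $w$ a multiple of $v^{(1)}$. By (\ref{eq:M2}) and $\iint v^{(1)}\geq|X|/R$, we get $g_\lambda\geq g_\lambda(v^{(1)})\geq c/T$ for every fixed $\lambda>0$. Hence $g>0$.

For fixed $t\in\bN$, the number $\alpha$ in Proposition \ref{prop:up} tends to zero, so $\limsup E_N/(\rho N)\leq c_t/(2t)$. Letting $t\to\infty$ proves the upper bound in (\ref{eq:main}).

\emph{Step 2: the choice of $w$.} Fix a large $T\in\bN$ and let $\nu=T^{-2}$. By (\ref{eq:abel}), we can choose $k\in\bN$ such that
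\[ \bar g:=g_\nu(v^{(k)})\geq g-1/T . \]
Replacing $v$ by $v^{(k)}$ lowers $H_N$. In the rest of the proof, $w_\nu$, $W=W_\nu$ and $M_\lambda$ refer to $v^{(k)}$. By (\ref{eq:av}) and (\ref{eq:gl}), $\bE W(o)=\bar g\leq C$. By Lemma \ref{lm:med} iii), we can choose $s\in\bN$ such that
\[ r:=\max(\bar g-p_sW,0)\qquad\text{satisfies}\qquad\bE\,r(o)\leq T^{-2}. \]
The function $r$ measures how far the local coupling falls below its mean. We make up this deficit with the kernel
\[ w'(x,y)=R\,v^{(1)}(x,y)\,(r(x)+r(y)), \]
which satisfies $\int w'(x,y)dy\geq r(x)$.

There is $B\geq1$, depending only on $R$, $d$ and $k$, that bounds both $w_\nu+w'$ and its integral over one variable. We fix $0<\eps\leq1/4$ and apply Proposition \ref{prop:low} with
\[ w=\rho\,(w_\nu+w'),\qquad\beta=B\rho,\qquad\lambda=\beta/\eps,\qquad\Lambda=B\rho/\eps^2 . \]

\emph{Step 3: the constant terms.} We have $6\beta^2N/\lambda=6B\eps\rho N$. By Lemma \ref{lm:med} iv), $\lambda\tr P=o(\rho N)$. Since $M_\lambda^{1/2}$ is a norm and $0\leq r\leq C$, Lemma \ref{lm:M} and (\ref{eq:av}) give
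\begin{equation}\label{eq:const}
\limsup\frac{M_\lambda(w)}{\rho N}\leq\Big[\big(e^{2/T}\bar g+C\bar\tau(T)\big)^{1/2}+C\big(T^{-1}+\bar\tau(T)\big)^{1/2}\Big]^2\leq\bar g+\delta_T ,
\end{equation}
where $\delta_T$ does not depend on $k$, $s$ or $\eps$, and $\delta_T\to0$ as $T\to\infty$.

\emph{Step 4: the one-body operator.} Let $\ph=P\ph$ be normalized, so that $\langle\ph,h\ph\rangle\leq\Lambda$. Every real symmetric kernel satisfies
\[ \langle\ph,w\ph\rangle=\iint w(x,y)|\ph(x)|^2-\frac12\iint w(x,y)|\ph(x)-\ph(y)|^2 . \]
With Lemma \ref{lm:med} ii), we obtain
\[ \rho^{-1}\langle\ph,w\ph\rangle\geq\int(W+r)|\ph|^2-CB\Lambda . \]
Next, $\iint p_s(x,y)|\ph(x)-\ph(y)|^2=2\langle\ph,(1-p_s)\ph\rangle\leq2s\Lambda$. By the Cauchy-Schwarz inequality,
\[ \Big|\int(W-p_sW)|\ph|^2\Big|=\Big|\iint p_s(x,y)W(x)\big(|\ph(x)|^2-|\ph(y)|^2\big)\Big|\leq2B\sqrt{2s\Lambda}. \]
Since $p_sW+r\geq\bar g$ everywhere and $\Lambda\to0$, it follows that
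\begin{equation}\label{eq:PwP}
PwP\geq\rho\,(\bar g-o(1))\,P .
\end{equation}

\emph{Step 5: conclusion.} Let $\langle\cdot\rangle$ denote the expectation in normalized states with $\langle H_N\rangle\leq(g+1)\rho N$. Then $\langle\cN_Q\rangle\leq C\eps^2N$. Inserting (\ref{eq:const}) and (\ref{eq:PwP}) in (\ref{eq:low}), we find
\begin{equation}\label{eq:final}
\begin{split}
\liminf\frac{\big\langle H_N-\sum_j(hP)_j\big\rangle}{\rho N}&\geq2\bar g(1-C\eps^2)-(1+6\eps)(\bar g+\delta_T)-6B\eps\\
&\geq g-T^{-1}-3\delta_T-CB\eps .
\end{split}
\end{equation}
By Step 1, this applies to approximate minimizers. Dropping $hP\geq0$ and letting first $\eps\to0$ and then $T\to\infty$ proves (\ref{eq:main}).

For the states $\psi_N$ of the theorem, we combine (\ref{eq:final}) with $\mathbf{1}(h>\delta\rho)\leq hP/(\delta\rho)+Q$. This gives
\[ \limsup\tr\big[\gamma_N\mathbf{1}(h>\delta\rho)\big]\leq\delta^{-1}\big(T^{-1}+3\delta_T+CB\eps\big)+C\eps^2 , \]
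and (\ref{eq:bec}) follows by taking the same two limits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BH}]
i) Letting $\lambda\to0$ in (\ref{eq:BH1}) proves (\ref{eq:frozen}). It also shows that equality forces $G(o)=G(y)$ for all neighbors $y$ of $o$, almost surely. By mass transport the same holds at every vertex, and $G(o)$ is constant by ergodicity. Conversely, if $G(o)$ is constant, we take $\Gamma=2/U+G(o)$ in (\ref{eq:BH2}) and let $\lambda\to0$. This gives $\Gamma g=1$.

ii) Put $\ell=b\log(1/\rho)$. With $\Gamma=\bE D_\lambda(o)$, the second bound in (\ref{eq:BH2}) and the assumption on the variance give $|1-\Gamma g_\lambda|\leq o(1)(\Gamma g_\lambda)^{1/2}$ as $\lambda\to0$. Hence $g_\lambda\,b\log(1/\lambda)\to1$. Choosing $t=1/\rho$ and $\lambda=\rho\ell$ in (\ref{eq:abel}), we get $c_t/(2t)\leq(1+o(1))/\ell$. In particular $\rho c_t\to0$, and Proposition \ref{prop:up} gives $E_N\leq(1+o(1))\rho N/\ell$.

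For the lower bound we may assume $U<\infty$. We use Proposition \ref{prop:low} with $\beta=\rho/\ell$, $\lambda=\beta/\eps$ and $w(x,y)=\beta\delta_{x,y}$. For each fixed $z>0$ we have $\av G_{z\beta}=\ell(1+o(1))$. By (\ref{eq:Mdiag}),
\[ M_\lambda(w)=\beta^2|X|\av D_\lambda=\beta N(1+o(1)). \]
Since $P\leq6\Lambda[(h+\Lambda)^{-1}-(h+2\Lambda)^{-1}]$, we also have
\[ \tr P\leq6\Lambda|X|\av(G_\Lambda-G_{2\Lambda})=o(N). \]
Taking the expectation of (\ref{eq:low}) in a ground state, we obtain
\[ E_N\geq2\beta(N-E_N/\Lambda)-(1+12\eps+o(1))\beta N . \]
As $\beta/\Lambda=\eps^2$, the claim follows on letting $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:perc}]
By the ergodic theorem, $X_n$ almost surely converges locally to the cluster of the origin conditioned to be infinite. This limit is ergodic because the infinite cluster is unique.

We use the following case of \cite[Theorem 1]{DG}, with constants that may depend on the percolation parameter. There is a random time $T_0\geq1$ with stretched exponential tails such that, when $o$ belongs to the infinite cluster,
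\[ \big|p_t(o,o)-\theta^{-1}(2\pi\sigma^2t)^{-d/2}\big|\leq Ct^{-d/2-1/4}\qquad\text{for all }t\geq T_0 . \]
For $t\leq T_0$ we use $p_t(o,o)\leq1$. If $d\geq3$, this gives $G(o)\leq CT_0$, and Theorem \ref{thm:main} applies. If $d=2$, it gives $|G_\lambda(o)-b\log(1/\lambda)|\leq CT_0$ for $\lambda\leq1$, with $b=(2\pi\sigma^2\theta)^{-1}$. Then Theorem \ref{thm:BH} ii) applies.
\end{proof}

\section{Analysis of the Hamilton operator $H_N$}\label{sec:proof}

\subsection{Preliminary results}

We use the notation of Proposition \ref{prop:low}. Let $(e_i)$ be a real orthonormal basis of eigenfunctions of $h$, with eigenvalues $\mu_i$. The projection $P$ has finite rank, and $m(x)=P(x,x)$ satisfies $\int m=\tr P$.

The bosonic Fock space over $L^2(X)$ factorizes as $\cF_P\otimes\cF_Q$. Accordingly, we split the annihilation operators as $a_x=a^P_x+q_x$, with $[a^P_x,(a^P_y)^*]=P(x,y)$. We write $q_i=a(e_i)$ for $\mu_i>\Lambda$, and
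\[ \cK=\sum_{\mu_i>\Lambda}\mu_i\,q_i^*q_i\geq\Lambda\cN_Q . \]
For $\ph$ in the range of $P$, let $|\ph\rangle\in\cF_P$ be the normalized coherent state with $a_x^P|\ph\rangle=\ph(x)|\ph\rangle$. Then $\int|\ph\rangle\langle\ph|\,d\ph=1$, where $d\ph$ is $\pi^{-\tr P}$ times Lebesgue measure.

Fix a normalized $N$-particle state $\psi$ of finite kinetic energy, with density $n(x)=\|a_x\psi\|^2$. Let $\psi_\ph\in\cF_Q$ be its partial inner product with $|\ph\rangle$. The vector $\psi_\ph$ has at most $N$ particles and finite kinetic energy, and $\int\|\psi_\ph\|^2d\ph=1$. We set $b_x=\ph(x)+q_x$.

\begin{lemma}\label{lm:coh}
For every bounded operator $O$ on $L^2(X)$,
\begin{equation}\label{eq:coh1}
\int\langle\ph,O\ph\rangle\,\|\psi_\ph\|^2d\ph=\Big\langle\psi,\sum_j(POP)_j\psi\Big\rangle+\tr POP .
\end{equation}
For almost every $(x,y)$,
\begin{equation}\label{eq:coh2}
\int\|b_xb_y\psi_\ph\|^2d\ph\leq\|a_xa_y\psi\|^2+2\big[n(x)m(y)+m(x)n(y)+m(x)m(y)\big].
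\end{equation}
\end{lemma}

\begin{proof}
We have $((a_x^P)^*\psi)_\ph=\overline{\ph(x)}\psi_\ph$. Integration over $\ph$ therefore replaces $\ph$ by $a^P$ and $\bar\ph$ by $(a^P)^*$, with every $a^P$ to the left of every $(a^P)^*$. Restoring normal order gives (\ref{eq:coh1}). On the left side of (\ref{eq:coh2}) it produces four single and two double contractions, with the result
\[ \|a_xa_y\psi\|^2+n(x)m(y)+m(x)n(y)+2P(x,y)\re\langle a_x\psi,a_y\psi\rangle+m(x)m(y)+P(x,y)^2 . \]
Now use $P(x,y)^2\leq m(x)m(y)$.
\end{proof}

The second ingredient is a bound for quadratic Hamiltonians. It is a variant of the bound in \cite{NNRT}, expressed through the two-particle resolvent.

\begin{lemma}\label{lm:bog}
Let $\eta\in L^2(X\times X)$ be a complex kernel with $\eta(x,y)=\eta(y,x)$ and $\|\eta\|_{\rm op}\leq\beta$. On vectors in $\cF_Q$ with finitely many particles and finite kinetic energy,
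\[ (1-\eps)\cK+\iint\big(\eta(x,y)\,q_x^*q_y^*+{\rm h.c.}\big)\geq-2(1+6\eps)\big\langle\eta,(K+2\lambda)^{-1}\eta\big\rangle . \]
\end{lemma}

\begin{proof}
All indices below run over modes with $\mu_i>\Lambda$. Let $z=1-2\eps\geq1/2$ and $\eta_{ij}=\langle e_i\otimes e_j,\eta\rangle$. We define
\[ S_{ij}=\frac{2\eta_{ij}}{z(\mu_i+\mu_j)},\qquad d_i=q_i+\sum_jS_{ij}q_j^* . \]
Expanding the square and using the symmetry of $S$, we find
\begin{equation}\label{eq:square}
0\leq z\sum_i\mu_id_i^*d_i\leq z\cK+\sum_{i,j}\big(\eta_{ij}q_i^*q_j^*+{\rm h.c.}\big)+\frac2z\sum_{i,j}\frac{|\eta_{ij}|^2}{\mu_i+\mu_j}+z\|h^{1/2}S\|_{\rm op}^2\,\cN_Q .
\end{equation}
The last two terms come from normal ordering the products $q_jq_{j'}^*$. The sums converge because $|\mu_iS_{ij}|\leq4|\eta_{ij}|$.

As an operator, $S=\frac2z\int_0^\infty p_tQ\eta Qp_t\,dt$. For unit vectors $\chi_1,\chi_2$ we have $\int_0^\infty\|h^{1/2}p_t\chi_1\|^2dt\leq1/2$ and $\int_0^\infty\|Qp_t\chi_2\|^2dt\leq1/(2\Lambda)$. The Cauchy-Schwarz inequality in $t$ gives $\|h^{1/2}S\|_{\rm op}\leq\beta/(z\sqrt\Lambda)$. Since $\beta\leq\eps\Lambda$, the last term in (\ref{eq:square}) is at most $2\eps^2\cK\leq\eps\cK$.

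Finally, $\mu_i+\mu_j>2\lambda/\eps$ implies $(\mu_i+\mu_j)^{-1}\leq(1+\eps)(\mu_i+\mu_j+2\lambda)^{-1}$, and $(1+\eps)/z\leq1+6\eps$ for $\eps\leq1/4$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:low}}

We may assume $M_\lambda(w)<\infty$. We first weaken the interaction where $m$ is large. Define $u=0$ where $w=0$, and elsewhere
\[ \frac1{u(x,y)}=\frac1{v(x,y)}+\frac{\lambda\,(m(x)+m(y))}{\beta\,w(x,y)} . \]
Then $u$ is symmetric, $0\leq u\leq v$, and $u(x,y)m(y)\leq\beta w(x,y)/\lambda$. Hence
\begin{equation}\label{eq:u}
\int u(x,y)m(y)\,dy\leq\frac{\beta^2}\lambda,\qquad 2\iint\frac{w^2}u\leq2\iint\frac{w^2}v+4\lambda\tr P .
\end{equation}
The interaction energy of $\psi$ is at least $\frac12\iint u(x,y)\|a_xa_y\psi\|^2$. By (\ref{eq:coh2}) and the first bound in (\ref{eq:u}),
\begin{equation}\label{eq:red}
\langle\psi,H_N\psi\rangle\geq\Big\langle\psi,\sum_j(hP)_j\psi\Big\rangle+\int I(\ph)\,\|\psi_\ph\|^2d\ph-\frac{\beta^2}\lambda(2N+\tr P).
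\end{equation}
Here, with $\Phi=\psi_\ph/\|\psi_\ph\|$,
\[ I(\ph)=\langle\Phi,\cK\Phi\rangle+\frac12\iint u(x,y)\,\|b_xb_y\Phi\|^2\,dxdy . \]

We bound $I(\ph)$ for each fixed $\ph$. Write $\ph=\omega|\ph|$ with $|\omega|=1$, and set
\[ \eta(x,y)=w(x,y)\,\omega(x)\,\omega(y). \]
Then $|\eta|=w$ and $\|\eta\|_{\rm op}\leq\beta$. Completing the square where $w>0$, we have
\[ \frac u2\,\|b_xb_y\Phi\|^2\geq2\re\big(\bar\eta\,\langle\Phi,b_xb_y\Phi\rangle\big)-\frac{2w^2}u . \]
We integrate over $x,y$, expand $b_xb_y$, and treat the terms of order zero, one and two in $q$ in turn.

Since $w\geq0$, the term of order zero is
\[ 2\iint w(x,y)|\ph(x)||\ph(y)|\geq2\langle\ph,w\ph\rangle . \]
Since $\int|\langle\Phi,q_y\Phi\rangle|^2dy\leq\langle\Phi,\cK\Phi\rangle/\Lambda$, the term of order one satisfies
\[ 4\Big|\iint\overline{\eta(x,y)}\,\ph(x)\langle\Phi,q_y\Phi\rangle\Big|\leq4\beta\|\ph\|\Big(\frac{\langle\Phi,\cK\Phi\rangle}\Lambda\Big)^{1/2}\leq\eps\langle\Phi,\cK\Phi\rangle+\frac{4\beta^2}\lambda\|\ph\|^2 . \]
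The term of order two, together with the remaining kinetic energy $(1-\eps)\cK$, is bounded by Lemma \ref{lm:bog}. Because $(K+2\lambda)^{-1}$ preserves positivity,
\[ \langle\eta,(K+2\lambda)^{-1}\eta\rangle\leq\langle w,(K+2\lambda)^{-1}w\rangle . \]
With the second bound in (\ref{eq:u}), we arrive at
\[ I(\ph)\geq2\langle\ph,w\ph\rangle-\frac{4\beta^2}\lambda\|\ph\|^2-(1+6\eps)M_\lambda(w)-4\lambda\tr P . \]

We insert this in (\ref{eq:red}) and use (\ref{eq:coh1}) with $O=w$ and with $O=1$. We have $\tr PwP\geq-\beta\tr P$ and $\int\|\ph\|^2\|\psi_\ph\|^2d\ph\leq N+\tr P$. Since $\beta\leq\lambda$, the errors add up to
\[ \frac{6\beta^2}\lambda N+\Big(2\beta+\frac{5\beta^2}\lambda+4\lambda\Big)\tr P\leq\frac{6\beta^2}\lambda N+11\lambda\tr P . \]
This proves (\ref{eq:low}). \qed

\subsection{Proof of Proposition \ref{prop:up}}

Assume first that $v$ is bounded. Let $\xi^1,\xi^2,\dots$ be independent copies of the process, each with a uniformly distributed starting point. Define
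\[ F_{ij}=e^{-\int_0^tv(\xi^i_s,\xi^j_s)ds}\in(0,1],\qquad Z_l=\mathbf{E}\prod_{1\leq i<j\leq l}F_{ij}, \]
with $Z_0=Z_1=1$. Then $\mathbf{E}(1-F_{ij})=c_t^X/|X|=\alpha/N$. The constant function is symmetric, so the Feynman-Kac formula gives
\begin{equation}\label{eq:FK}
Z_N=|X|^{-N}\langle1,e^{-tH_N}1\rangle\leq e^{-tE_N}.
\end{equation}

We add one particle at a time. For $l\geq1$ we use $\prod_{i\leq l}F_{i,l+1}\geq1-\sum_{i\leq l}(1-F_{i,l+1})$. In the $i$-th term of the sum, we bound by one all other factors that involve particle $i$. The remaining product is independent of $F_{i,l+1}$ and has expectation $Z_{l-1}$. Therefore
\[ Z_{l+1}\geq Z_l-\frac{l\alpha}N\,Z_{l-1}. \]
The ratios $r_l=Z_{l+1}/Z_l$ satisfy $r_0=1$ and $r_l\geq1-l\alpha/(Nr_{l-1})$. By induction, $r_l\geq1-2\alpha\geq1/2$ for all $l<N$. Using this in the recursion, together with $-\log(1-x)\leq x/(1-x)$, we find
\[ -\log r_l\leq\frac{l\alpha}{N(1-3\alpha)} . \]
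Summing over $l<N$ gives $-\log Z_N\leq N\alpha/(2(1-3\alpha))$. With (\ref{eq:FK}), this is (\ref{eq:up}).

For unbounded $v$ we have $c_t^X(v^{(k)})\leq c_t^X(v)$. The ground state energies for all the interactions $v^{(k)}$ are thus bounded by the right side of (\ref{eq:up}). Since $h$ has compact resolvent, the corresponding ground states converge in norm along a subsequence. By lower semicontinuity, the limit obeys the same energy bound for each fixed $v^{(k)}$. By monotone convergence it obeys the bound for $v$. \qed

\end{document}
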